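\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sph{\mathbb{S}^{n-1}}
\newcommand\A{{\bf A}}
\newcommand\G{{\bf G}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\X{\mathcal{X}}
\newcommand\OO{\mathcal{O}}
\newcommand\one{\mathbf{1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Sharp resolvent estimates for critical electromagnetic operators]{Sharp uniform resolvent estimates for critical electromagnetic Schr\"odinger operators in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

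\begin{abstract}
We determine all pairs $(p,q)$ for which the $L^p-L^q$ uniform resolvent estimate holds for a nonnegative Schr\"odinger operator on $\R^n$, $n\geq2$, with scaling invariant magnetic and electric potentials. The magnetic potential need not be small or transversal, and the electric potential may have the critical Hardy strength. Eigenvalue bounds for complex perturbations follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$. This paper is concerned with the scaling invariant electromagnetic Schr\"odinger operator
\begin{equation}\label{LAa}
\LL_{\A,a}=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2},\qquad \hat x=\frac{x}{|x|},
\end{equation}
where $\A\in W^{1,\infty}(\Sph;\R^n)$ and $a\in L^\infty(\Sph;\R)$. We assume only that
\begin{equation}\label{pos}
\langle\LL_{\A,a}u,u\rangle\geq0,\qquad u\in C_c^\infty(\R^n\setminus\{0\}),
\end{equation}
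and we take the Friedrichs extension. In particular, we do not impose the usual transversality condition
\begin{equation}\label{trans}
\A(\hat x)\cdot\hat x=0.
\end{equation}
Our aim is to find all exponents for which
\begin{equation}\label{res}
\|(\LL_{\A,a}-\sigma)^{-1}f\|_{L^q(\R^n)}\leq C|\sigma|^{\frac n2(\frac1p-\frac1q)-1}\|f\|_{L^p(\R^n)}
\end{equation}
holds for all $\sigma\in\C\setminus[0,\infty)$ and $f\in L^2\cap L^p$, with $C$ independent of $\sigma$ and $f$. Condition \eqref{pos} is needed for this question to make sense: if it fails, then by scaling every self-adjoint extension is unbounded below.

For $-\Delta$, estimate \eqref{res} holds if and only if $(\frac1p,\frac1q)$ belongs to
\[
\Delta_n=\Big\{(x,y)\in[0,1]^2:\ \tfrac2{n+1}\leq x-y\leq\tfrac2n,\ x>\tfrac{n+1}{2n},\ y<\tfrac{n-1}{2n}\Big\}\setminus\{(1,0)\}.
\]
This is due to Kenig-Ruiz-Sogge \cite{KRS} and Guti\'errez \cite{Gut}; see Ev\'equoz \cite{Ev} for $n=2$ and Kwon-Lee \cite{KL} for a complete account.

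For $n=2$ and $a\equiv0$, Fanelli-Zhang-Zheng \cite{FZZ} proved \eqref{res} on $\Delta_2$ under \eqref{trans}, using an explicit formula for the resolvent kernel, and they asked about the case $a\not\equiv0$. Fanelli-Su-Wang-Zhang-Zheng \cite{FSWZZ} treated $a\in W^{1,\infty}$ by means of intertwining operators, with a symmetry assumption on $a$ when the flux lies in $\frac12\mathbb Z$. D'Ancona-Gao-Zhang \cite{DGZ} proved that the wave operators are bounded on $L^p$ for smoother coefficients and flux outside $\frac12\mathbb Z$. Both works assume \eqref{trans}, and their $L^p$ bounds require $1<p<\infty$.

For $n\geq3$ and $\A\equiv0$, dual exponents were studied by Bouclet-Mizutani \cite{BM} and Mizutani \cite{Miz}. Mizutani-Zhang-Zheng \cite{MZZ} obtained general exponents for $a\in C^1$ in the subcritical case, in a range recalled in Remark \ref{rem:trans}. With a magnetic potential, D'Ancona-Yin \cite{DY} reached the whole of $\Delta_n$ for short range potentials, with a loss at high frequency. Their hypotheses exclude \eqref{LAa}. Strichartz estimates for \eqref{LAa} in higher dimensions are due to Jia-Zhang \cite{JZ}, but we know of no result that gives the range $\Delta_n$ for critical magnetic potentials when $n\geq3$.

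\vspace{0.2cm}

The answer depends on the homogeneous solutions of $\LL_{\A,a}u=0$. Write $\A(\theta)=\A_r(\theta)\theta+\A_\tau(\theta)$ with $\A_\tau$ tangent to $\Sph$, and set
\begin{equation}\label{pencil}
P(\zeta)=(\zeta-\A_r)^2+(i\nabla_{\Sph}+\A_\tau)^2+a+\tfrac{(n-2)^2}4,\qquad\zeta\in\C.
\end{equation}
Then $\LL_{\A,a}\big(r^{-\frac{n-2}2+i\zeta}h(\theta)\big)=r^{-\frac{n+2}2+i\zeta}P(\zeta)h$. The inverse $P(\zeta)^{-1}$ on $L^2(\Sph)$ is meromorphic, and we define
\[
\nu_0=\inf\{|\Im\zeta|:\ \zeta\text{ is a pole of }P^{-1}\}.
\]
We call $q\in[2,\infty]$ \emph{admissible} if
\begin{equation}\label{adm}
\frac nq>\frac{n-2}2-\nu_0 .
\end{equation}
When $n=2$ and $\nu_0=0$, we also call $q=\infty$ admissible provided that every real pole of $P^{-1}$ has order two.

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\LL_{\A,a}$ be given by \eqref{LAa} and satisfy \eqref{pos}, and let $1\leq p,q\leq\infty$. Then \eqref{res} holds if and only if $(\frac1p,\frac1q)\in\Delta_n$ and both $q$ and $p'$ are admissible.

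In particular, if $a\geq0$ or $\nu_0\geq\frac12$, then \eqref{res} holds exactly on $\Delta_n$.
\end{theorem}

\begin{remark}\label{rem:trans}
Under \eqref{trans}, $\nu_0^2$ is the lowest eigenvalue of $P(0)$, and the only possible real pole is a double pole at $0$. Thus for $n=2$ the estimate holds on all of $\Delta_2$, including the edges $p=1$ and $q=\infty$, for every flux and every bounded $a$ allowed by \eqref{pos}. For $n\geq3$, $\A\equiv0$ and $0<\nu_0<\frac12$, the range in \cite{MZZ} is given by \eqref{adm} with $\nu_0$ replaced by the smaller number $\nu_0^2/(1-2\nu_0^2)$. So Theorem \ref{thm:main} enlarges the known range even without a magnetic field.
\end{remark}

\begin{remark}
For $1<p,q<\infty$, real interpolation upgrades \eqref{res} to the Lorentz bounds $L^{p,r}\to L^{q,r}$. We do not study restricted weak type bounds on the excluded sides of the range.
\end{remark}

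The main difficulty is that $\A\cdot\nabla/|x|$ is a long range perturbation, and no formula for the resolvent kernel is available. We proceed in three steps. First, the dilation symmetry gives an $L^2$ limiting absorption principle; this is an exactly solvable case of Mourre's method \cite{Mo,JP}. Second, for data supported in $|y|\sim S$, we multiply the free kernel by the magnetic phase of the segment from $y$ to $x$, as in gauge invariant perturbation theory \cite{Ne}, after smoothing the potential at the scale $S^{1/2}$, as in \cite{Sm}. Third, we estimate the error. It is not small along rays that pass within distance $S^{1/2}$ of the origin. However, these rays have small angular momentum, which the true resolvent almost conserves, and this compensates exactly. The singularity at the origin enters only through the domain of the operator, which we analyze by Kondrat'ev's method \cite{Ko}.

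Frank's argument \cite{Fr} now extends the eigenvalue bound of \cite{FZZ} to the whole class \eqref{LAa}. The case of the critical Hardy potential without magnetic field is due to Mizutani \cite{Miz}.

\begin{theorem}\label{thm:eig}
Assume \eqref{pos}. Let $0<\gamma\leq\frac12$ and $V\in L^{\gamma+n/2}(\R^n;\C)$. Then every eigenvalue $\lambda\in\C\setminus[0,\infty)$ of the form sum $\LL_{\A,a}+V$ satisfies
\[
|\lambda|^\gamma\leq C(n,\gamma,\A,a)\int_{\R^n}|V(x)|^{\gamma+\frac n2}\,dx.
\]
\end{theorem}

Section \ref{sec:pre} contains the description of the domain, the $L^2$ theory and some basic lemmas. In Section \ref{sec:main} we deduce both theorems from an estimate at large scales, Theorem \ref{thm:key}, which is proved in Section \ref{sec:key}. The bounds for the amplitudes used there are verified in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Some notations}
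We write $\LL=\LL_{\A,a}$, $\RR_\sigma=(\LL-\sigma)^{-1}$, $\RR=\RR_{-1}$ and $B_\rho=\{|x|<\rho\}$. The Stein-Tomas exponents are $q_*=\frac{2(n+1)}{n-1}$ and $p_*=q_*'$. Implicit constants may depend on $n,\A,a$ and the exponents.

Tile $\R^n$ by unit cubes $Q$, and let $\X^p$ be the space with norm $\big\|(\|f\|_{L^2(Q)})_Q\big\|_{\ell^p}$. These spaces increase with $p$, and they interpolate and dualize as $\ell^p$ does. Moreover
\begin{equation}\label{emb}
\X^p\subset L^p\cap L^2\quad(p\leq2),\qquad L^q+L^2\subset\X^q\quad(q\geq2).
\end{equation}

With $A(x)=\A(\hat x)/|x|$ we have
\begin{equation}\label{expand}
\LL=-\Delta+2iA\cdot\nabla+W,\qquad |A|\lesssim|x|^{-1},\quad|\nabla A|+|W|\lesssim|x|^{-2}.
\end{equation}
The domain $D(\LL)$ consists of the elements $u$ of the form domain for which $\LL u$, computed on $\R^n\setminus\{0\}$, is in $L^2$. If $B$ is a ball with center $x_0$ and radius $r\leq\min(1,|x_0|/4)$, then interior regularity gives
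\begin{equation}\label{int}
r\|\nabla u\|_{L^2(B)}+r^2\|\nabla^2u\|_{L^2(B)}\lesssim\|u\|_{L^2(2B)}+r^2\|\LL u\|_{L^2(2B)}.
\end{equation}

Let $\psi$ be real, smooth, bounded with all derivatives, and constant near $0$. By the IMS localization formula and \eqref{pos}, multiplication by $\psi$ preserves the form domain, and hence it preserves $D(\LL)$. The identity
\[
\Re\langle e^\psi\LL e^{-\psi}u,u\rangle=\langle\LL u,u\rangle-\big\||\nabla\psi|u\big\|_2^2
\]
gives $\|e^\psi\RR e^{-\psi}\|_{2\to2}\leq2$ when $|\nabla\psi|\leq\frac12$. This yields the Combes-Thomas bound $\|\one_Q\RR\one_{Q'}\|_{2\to2}\lesssim e^{-c\operatorname{dist}(Q,Q')}$. Consequently $\RR$ is bounded on every $\X^q$ and on $\langle x\rangle^{-1}L^2$.

\subsection{The domain of the operator}
To a function $u$ we associate
\[
U(t,\theta)=e^{\frac{n-2}2t}u(e^t\theta),\qquad\widehat U(\zeta)=\int_\R e^{-i\zeta t}U(t,\cdot)\,dt.
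\]
Then $\|e^{\mu t}U\|_{L^2(dt\,d\theta)}=\||x|^{\mu-1}u\|_2$ and $\LL u=|x|^{-\frac{n+2}2}P(D_t)U$, where $D_t=-i\partial_t$. For test functions,
\begin{equation}\label{form}
\langle\LL u,u\rangle=\frac1{2\pi}\int_\R\langle P(\tau)\widehat U(\tau),\widehat U(\tau)\rangle\,d\tau.
\end{equation}
Thus \eqref{pos} means that $P(\tau)\geq0$ for all real $\tau$.

The operators $P(\zeta):H^2(\Sph)\to L^2(\Sph)$ form a holomorphic Fredholm family of index zero, with $P(\zeta)^*=P(\bar\zeta)$ and
\begin{equation}\label{ReP}
\Re P(\tau+i\mu)=P(\tau)-\mu^2 .
\end{equation}
Hence $\|P(\tau+i\mu)^{-1}\|_{2\to2}\leq1$ for $|\tau|\geq C(1+|\mu|)$. By the analytic Fredholm theorem, $P^{-1}$ is meromorphic. Its poles are symmetric about $\R$, and each horizontal strip contains finitely many. By positivity, the real poles $\tau_j$ have even orders $2k_j$, and
\begin{equation}\label{Theta}
P(\tau)\geq c|\Theta(\tau)|^2\quad(\tau\in\R),\qquad\text{where}\quad\Theta(\zeta)=\prod_j\Big(\frac{\zeta-\tau_j}{\zeta+i}\Big)^{k_j}.
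\end{equation}
If $\nu_0>0$, then $\Theta=1$.

\begin{proposition}\label{prop:dom}
Let $2\leq q\leq\infty$ satisfy $\frac nq>\frac{n-3}2$.

\emph{(i)} If $q$ is admissible, then $\RR$ is bounded from $L^2$ to $L^q$ and from $\X^q$ to $L^q$.

\emph{(ii)} If $q$ is not admissible, then $D(\LL)$ contains a compactly supported function that is not in $L^q$.
\end{proposition}

\begin{proof}
(i) We first show that every $u\in D(\LL)$ is in $L^q$. Away from the origin $u$ is in $H^2\subset L^q$. So we may assume that $u$ is supported in $B_{1/2}$ and is the limit, in the form norm, of functions $u_k\in C_c^\infty(B_1\setminus\{0\})$.

Each $U_k$ is supported in $t<0$. By \eqref{form} and \eqref{Theta}, $\Theta\widehat U_k$ is a Cauchy sequence in the $L^2(\Sph)$-valued Hardy space of the upper half plane. Its limit equals $\Theta\widehat U$ on $\Im\zeta>1$, since $e^tU_k\to e^tU$ in $L^2$.

Put $F=P(D_t)U$. Then $F$ is supported in $t<0$ and $\|e^{-t}F\|_2=\|\LL u\|_2$. So $\widehat F$ is holomorphic in $\Im\zeta>-1$, with bounded $L^2$ norms on horizontal lines. By \eqref{int}, $e^tU\in H^2(\R\times\Sph)$, so that $\widehat U=P^{-1}\widehat F$ for $\Im\zeta>1$. This formula continues $\widehat U$ meromorphically to $\Im\zeta>-1$, and $\|\widehat U\|\leq\|\widehat F\|$ when $|\Im\zeta|\leq2$ and $|\Re\zeta|$ is large.

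Since $\Theta\widehat U$ is in the Hardy space, $\widehat U$ has no pole in $\Im\zeta>0$, and it has a pole of order at most $k_j$ at $\tau_j$. It follows that $\widehat U$ is holomorphic in $\Im\zeta>-\min(\nu_0,1)$. By the Paley-Wiener theorem, $e^{-\mu t}U\in L^2$ for all $\mu<\min(\nu_0,1)$. For such $\mu$,
\begin{equation}\label{decay}
\|u\|_{L^2(|x|\sim r)}\lesssim_u r^{1+\mu},\qquad0<r<1.
\end{equation}
If $\nu_0=0$ and all $k_j=1$, then \eqref{decay} also holds for $\mu=0$. Indeed, the real poles of $\widehat U$ are then simple. We remove them by subtracting from $U$ a finite sum of terms $\one_{t<0}e^{i\tau_jt}h_j(\theta)$, and the remainder lies in $e^{\mu t}L^2$ for some $\mu>0$.

Now \eqref{int}, \eqref{decay} and the Sobolev inequality give
\[
\|u\|_{L^q(|x|\sim r)}\lesssim_u r^{\frac nq-\frac{n-2}2+\mu}.
\]
If \eqref{adm} holds, we can make the exponent positive and sum over dyadic $r$. In the remaining admissible case, $n=2$ and $q=\infty$, we take $\mu=0$. Thus $D(\LL)\subset L^q$, and $\RR:L^2\to L^q$ is bounded by the closed graph theorem.

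Finally, let $u=\RR g$. Apply this bound to $\chi u$, where $\chi$ is a cutoff equal to $1$ on the cube $Q$ and constant near $0$. By \eqref{int},
\[
\|u\|_{L^q(Q)}\lesssim\|g\|_{L^2(Q^*)}+\|u\|_{L^2(Q^*)},
\]
with $Q^*$ a fixed enlargement of $Q$. Since $\RR$ is bounded on $\X^q$, we obtain $\|u\|_q\lesssim\|g\|_{\X^q}$.

(ii) Choose a pole $\zeta_0$ with $\Im\zeta_0=-\nu_0$, and let $k$ be its order. If $q<\infty$, put $j=0$. If $q=\infty$, then $n=2$ and $\nu_0=0$; we choose $\zeta_0$ with $k\geq4$ and put $j=1$. Pick $h_0\in L^2(\Sph)$ such that the holomorphic function $h(\zeta)=(\zeta-\zeta_0)^kP(\zeta)^{-1}h_0$ does not vanish at $\zeta_0$. For small $\delta\geq0$, let $u_\delta$ correspond to
\[
U_\delta=\chi(t)\,\partial_\zeta^j\big(e^{i\zeta t}h(\zeta)\big)\big|_{\zeta=\zeta_0-i\delta},
\]
where $\chi$ is smooth, $\chi=1$ for $t\leq-1$ and $\chi=0$ for $t\geq0$. For $t\leq-1$ we have
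\[
\|U_\delta(t)\|\lesssim|t|^je^{\delta t},\qquad\|P(D_t)U_\delta(t)\|\lesssim\delta^{k-j}(1+\delta|t|)^je^{\delta t}.
\]
If $\delta>0$, then $u_\delta/|x|$ and $\nabla u_\delta$ are in $L^2$. So $u_\delta$ is in the form domain, and its energy is
\[
\int_\R\langle P(D_t)U_\delta,U_\delta\rangle\,dt\lesssim1+\delta^{k-2j-1}\lesssim1.
\]
Since $u_\delta\to u_0$ in $L^2$, weak compactness shows that $u_0$ is in the form domain. Also $\LL u_0$ vanishes near the origin, so $u_0\in D(\LL)$. For small $r$, the $L^2(\Sph)$ norm of $u_0(r\,\cdot)$ is comparable to $r^{\nu_0-\frac{n-2}2}|\log r|^j$. Hence $u_0\notin L^q$.
\end{proof}

\subsection{Limiting absorption in $L^2$}

\begin{proposition}\label{prop:lap}
Let $\sigma=(1+i\epsilon)^2$ and $\sigma'=(1+i\epsilon')^2$ with $0<\epsilon,\epsilon'\leq1$. Then for $R,\rho\geq1$,
\begin{align}
\|\one_{B_R}\RR_\sigma\one_{B_\rho}\|_{2\to2}&\lesssim\min(R,\epsilon^{-1})^{1/2}\rho^{1/2},\label{lap}\\
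\|\one_{B_R}(\RR_\sigma-\RR_{\sigma'})\one_{B_\rho}\|_{2\to2}&\lesssim(R\rho)^{3/4}|\epsilon-\epsilon'|^{1/4}.\label{hol}
\end{align}
The same bounds hold for $\bar\sigma$ and $\bar\sigma'$.
\end{proposition}

\begin{proof}
Let $D=\frac1{2i}(x\cdot\nabla+\nabla\cdot x)$ and $\Pi_j=\one_{[j,j+1)}(D)$, $j\in\mathbb Z$. If $g$ is supported in $B_\rho$, then $\|\langle x\rangle\RR g\|_2\lesssim\rho\|g\|_2$. Summing \eqref{int} over a covering of $\R^n\setminus\{0\}$, we get $\|D\RR g\|_2\lesssim\rho\|g\|_2$. The Cauchy-Schwarz inequality with the weight $1+|j|/\rho$ then gives
\begin{equation}\label{Pi}
\sum_j\langle j\rangle^\alpha\|\Pi_j\RR g\|_2\lesssim\rho^{\frac12+\alpha}\|g\|_2,\qquad\alpha\in\{0,\tfrac14\}.
\end{equation}

Define $\LL^{i\tau}$ to be zero on $\ker\LL$. Since $e^{-itD}\LL e^{itD}=e^{2t}\LL$, we have $\LL^{i\tau}e^{itD}=e^{it(D+2\tau)}\LL^{i\tau}$. Therefore $\Pi_j\LL^{i\tau}\Pi_k=0$ unless $|j-k+2\tau|\leq1$. By Mellin inversion,
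\[
K_\sigma:=\LL^{1/2}\RR_\sigma=\int_\R k_\sigma(\tau)\LL^{i\tau}\,d\tau,\qquad k_\sigma(\tau)=\frac{(-\sigma)^{-\frac12-i\tau}}{2\cosh\pi\tau}.
\]
Here $|k_\sigma|\lesssim1$ and $|k_\sigma-k_{\sigma'}|\lesssim|\epsilon-\epsilon'|\langle\tau\rangle$. Hence
\begin{equation}\label{Kjk}
\|\Pi_jK_\sigma\Pi_k\|\lesssim1,\qquad\|\Pi_j(K_\sigma-K_{\sigma'})\Pi_k\|\lesssim\big(|\epsilon-\epsilon'|\langle j\rangle\langle k\rangle\big)^{1/4}.
\end{equation}
With $\lambda=1+i\epsilon$ and $c_\lambda=(1+\lambda^2)^2/\lambda$, write
\[
\RR_\sigma=c_\lambda\RR K_\sigma\RR+F_\lambda(\LL^{1/2}),\qquad F_\lambda(\xi)=\frac{1-c_\lambda\xi(1+\xi^2)^{-2}}{\xi^2-\lambda^2}.
\]
The singularity at $\xi=\lambda$ is removable, so $F_\lambda$ and $\partial_\lambda F_\lambda$ are uniformly bounded for $\xi\geq0$. Now \eqref{Pi} and \eqref{Kjk} give \eqref{hol}, as well as \eqref{lap} with the bound $(R\rho)^{1/2}$. The latter implies
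\[
2\epsilon\|\RR_\sigma g\|_2^2=\Im\langle\RR_\sigma g,g\rangle\lesssim\rho\|g\|_2^2,
\]
which completes the proof of \eqref{lap}. The proof for $\bar\sigma,\bar\sigma'$ is the same.
\end{proof}

\subsection{Some basic lemmas}

\begin{lemma}\label{lem:ST}
For $N\geq1$ and $v\in H^2(\R^n)$, we have $\|v\|_{q_*}\lesssim N^{-1}\|v\|_2+N\|(\Delta+1)v\|_2$.
\end{lemma}

\begin{proof}
For the frequencies $\frac12\leq|\xi|\leq2$, apply the Stein-Tomas theorem \cite{Stein} on each sphere $|\xi|=r$. Then use the Cauchy-Schwarz inequality and the bound $\int_{1/2}^2(N^{-2}+N^2(r^2-1)^2)^{-1}dr\lesssim1$. For the other frequencies use $H^2\subset L^{q_*}$.
\end{proof}

The next lemma is Bourgain's summation argument \cite{Bou}, which is also used in \cite{Gut,FZZ}.

\begin{lemma}\label{lem:sum}
Let $\delta>0$ and $\alpha\neq0$, and let $\mathcal U\subset(0,1)^2$ be open. Suppose that the operators $K_T$, $T=1,2,4,\dots$, satisfy
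\[
\|K_T\|_{p\to q}\lesssim T^{\alpha(\frac1p-\frac1q-\delta)}\qquad\text{for all }(\tfrac1p,\tfrac1q)\in\mathcal U.
\]
Then $\sum_TK_T$ is bounded from $L^p$ to $L^q$ at every point of $\mathcal U$ with $\frac1p-\frac1q=\delta$.
\end{lemma}

\begin{proof}
Write such a point as the midpoint of two points of $\mathcal U$ on opposite sides of the line. Summing the smaller of the two resulting bounds for $|\langle K_T\one_E,\one_F\rangle|$ gives $C|E|^{1/p}|F|^{1/q'}$. So the sum is of restricted weak type along the line. Since $p<q$, the Marcinkiewicz theorem \cite[Chapter V]{SW} gives the strong type.
\end{proof}

\begin{lemma}[Asada-Fujiwara \cite{AF}]\label{lem:AF}
Let $\varphi$ and $m$ be smooth on $\R^k\times\R^k$, with $\varphi$ real and $|\det\partial_u\partial_v\varphi|\geq c>0$. Suppose that $m$ and the entries of $\partial_u\partial_v\varphi$ are bounded together with all their derivatives. Then the operator with kernel $e^{i\varphi(u,v)}m(u,v)$ is bounded on $L^2(\R^k)$. Its norm is controlled by $c$ and finitely many of these bounds.
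\end{lemma}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:eig}}\label{sec:main}

The key estimate is the following one. It involves no admissibility condition.

\begin{theorem}\label{thm:key}
Assume \eqref{pos}, and let $\frac1p>\frac{n+1}{2n}$, $\frac1q<\frac{n-1}{2n}$ and $\frac1p-\frac1q\geq\frac2{n+1}$. Then
\[
\|\RR_\sigma f\|_{\X^q}\lesssim\|f\|_{\X^p},\qquad\sigma=(1+i\epsilon)^2,
\]
uniformly for $0<\epsilon\leq1$.
\end{theorem}

We assume it for the moment. Note that every point of $\Delta_n$ satisfies
\begin{equation}\label{inDelta}
p<2<q,\qquad\tfrac nq>\tfrac{n-3}2,\qquad\tfrac n{p'}>\tfrac{n-3}2.
\end{equation}

\subsection{Sufficiency}
Let $(\frac1p,\frac1q)\in\Delta_n$ with $q$ and $p'$ admissible. We start with $\sigma=-1$. By Proposition \ref{prop:dom}, duality and scaling,
\[
\|(\LL+t)^{-2}\|_{p\to q}\leq\|(\LL+t)^{-1}\|_{2\to q}\|(\LL+t)^{-1}\|_{p\to2}\lesssim t^{\frac n2(\frac1p-\frac1q)-2},\qquad t>0.
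\]
Hence $\RR^2$ is bounded from $L^p$ to $L^q$. If $\frac1p-\frac1q<\frac2n$, so is $\RR=\int_1^\infty(\LL+t)^{-2}dt$. If $\frac1p-\frac1q=\frac2n$, then $n\geq3$, and the last display holds in a neighbourhood of $(\frac1p,\frac1q)$, since \eqref{adm} and \eqref{inDelta} are open conditions. We then reach the same conclusion by applying Lemma \ref{lem:sum} to $K_T=\int_T^{2T}(\LL+t)^{-2}dt$.

Our range of exponents is invariant under duality. By scaling and taking adjoints, it suffices to consider two cases: (i) $|\sigma|=1$ and $\Re\sigma\leq0$; (ii) $\sigma=(1+i\epsilon)^2$ with $0<\epsilon\leq1$. In both cases $\RR_\sigma:\X^p\to\X^q$ is uniformly bounded. In case (i) this follows from the spectral theorem and \eqref{emb}, and in case (ii) it is Theorem \ref{thm:key}. Proposition \ref{prop:dom} and duality give $\RR:L^p\to\X^p$ and $\RR:\X^q\to L^q$. Therefore \eqref{res} follows from the identity
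\[
\RR_\sigma=\RR+(\sigma+1)\RR^2+(\sigma+1)^2\RR\,\RR_\sigma\RR.
\]

\subsection{Necessity}
Assume \eqref{res}. Let $u\in C_c^\infty(\R^n)$, apply \eqref{res} to $f=(\LL-\sigma)u(\cdot-y)$, and let $|y|\to\infty$. By \eqref{expand} we obtain
\[
\|u\|_q\leq C|\sigma|^{\frac n2(\frac1p-\frac1q)-1}\|(-\Delta-\sigma)u\|_p.
\]
This extends to Schwartz functions, so \eqref{res} holds for $-\Delta$. Hence $(\frac1p,\frac1q)\in\Delta_n$.

If $u\in D(\LL)$ has compact support, then $(\LL+1)u\in L^p$ because $p<2$. So $u\in L^q$, and $q$ is admissible by Proposition \ref{prop:dom}(ii). By duality, so is $p'$.

It remains to check the last sentence of Theorem \ref{thm:main}. If $\nu_0\geq\frac12$, then \eqref{inDelta} implies that $q$ and $p'$ are admissible. If $a\geq0$, then \eqref{ReP} gives $\nu_0\geq\frac{n-2}2$. This leaves only the case $n=2$, $\nu_0=0$. There $P(\tau)h=0$ for some real $\tau$ and some $h\neq0$, which forces $|h|$ to be constant and $\A_r\equiv\tau$. Thus $P(\zeta)=(\zeta-\tau)^2+P(\tau)$, whose inverse has a single real pole, of order two. \qed

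\subsection{The proof of Theorem \ref{thm:eig}}
Put $m=\gamma+\frac n2$ and define $p$ by $\frac1p-\frac1{p'}=\frac1m$. Then $(\frac1p,\frac1{p'})\in\Delta_n$ and $\frac n{p'}>\frac{n-2}2$, so \eqref{res} holds with $q=p'$. Taking $\sigma=-t$ with $t>0$ gives
\[
\|u\|_{p'}^2\lesssim t^{\frac n{2m}-1}\|(\LL+t)^{1/2}u\|_2^2.
\]
Hence $V$ is infinitesimally form bounded, and any eigenfunction $u$ lies in $L^{p'}$. Since $u=-\RR_\lambda(Vu)$, we get $\|u\|_{p'}\lesssim|\lambda|^{\frac n{2m}-1}\|V\|_m\|u\|_{p'}$, which is the assertion. \qed

\section{The proof of Theorem \ref{thm:key}}\label{sec:key}

The transpose of $\RR_\sigma$ is $(\LL_{-\A,a}-\sigma)^{-1}$, and $\LL_{-\A,a}$ also satisfies \eqref{pos}. By transposition, interpolation and the nesting of the spaces $\X^p$, it suffices to treat the case in which $\frac1p-\frac1q=\frac2{n+1}$ and $q>\frac{2n}{n-1}$ is close to $\frac{2n}{n-1}$. We fix such a pair and set
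\[
s=(n-1)\Big(\frac12-\frac1q\Big),\qquad\eta=\frac{n+1}q-\frac{n-1}2,\qquad\gamma=\frac{n-1}2-\frac nq.
\]
For $q$ close enough to $\frac{2n}{n-1}$ we have $q<q_*<p'$ and
\begin{equation}\label{exps}
s+\eta=\tfrac2q<1,\qquad s-\eta=2\gamma,\qquad0<2\gamma\leq\eta,\qquad\tfrac1q=\tfrac\eta2+\tfrac{1-\eta}{q_*}.
\end{equation}

Let $R,S$ denote dyadic numbers not smaller than $R_0=2^{10}$. Put $\Omega_{R_0}=B_{2R_0}$, and $\Omega_R=B_{2R}\setminus B_R$ for $R>R_0$. By Schur's test and $p\leq q$, it is enough to find $c>0$ such that
\begin{equation}\label{block}
\|\one_{\Omega_R}\RR_\sigma\one_{\Omega_S}\|_{\X^p\to\X^q}\lesssim\min(R/S,S/R)^c.
\end{equation}
If $\epsilon<(RS)^{-7}$, then replacing $\epsilon$ by $(RS)^{-7}$ changes this operator by $O((RS)^{-1})$ in $L^2$ norm, by \eqref{hol}. So we may assume that $\epsilon\geq(RS)^{-7}$, and then
\begin{equation}\label{L}
L:=1+\log(1/\epsilon)\lesssim\log S+|\log(R/S)|.
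\end{equation}
We write $\lessapprox$ for an inequality that holds up to a factor $C(1+|\log(R/S)|)^C$. Such factors are harmless in \eqref{block}. Note that $LS^{-\delta}\lessapprox1$ for each $\delta>0$.

\subsection{Sources with angular regularity}
Let $Z_{jk}=x_j\partial_k-x_k\partial_j$. We call $g\in L^2$ a \emph{source of size $\Phi$ and angular frequency $\ell\geq1$} if $g$ is supported in a ball $B_\rho$ with $\rho\geq1$, if $\rho^{1/2}\|g\|_2\lesssim\Phi$, and if
\[
\text{either}\quad\rho\lesssim\ell,\qquad\text{or}\quad\rho^{1/2}\|Z_{jk}g\|_2\lesssim\ell\Phi\ \text{ for all }j,k.
\]

\begin{proposition}\label{prop:source}
For such a source and $R>R_0$,
\[
\|\RR_\sigma g\|_{L^q(\Omega_R)}\lesssim\Phi\min\big(R^{\eta/2},(\ell+L)^sR^{-\gamma}\big).
\]
\end{proposition}

\begin{proof}
Normalize $\Phi=1$. Put $u=\RR_\sigma g$ and $\Omega_R^*=\{R/2\leq|x|\leq4R\}$.

{\bf Step 1: angular derivatives.} We claim that
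\begin{equation}\label{Zu}
\|Z_{jk}u\|_{L^2(\Omega_R^*)}\lesssim(\ell+L)R^{1/2}.
\end{equation}
Let $h$ be supported in $\Omega_R^*$ with $\|h\|_2=R^{-1/2}$, and put $v=\RR_{\bar\sigma}h$. By \eqref{lap} and \eqref{int}, for $r\geq1$,
\begin{equation}\label{H1}
\|u\|_{H^1(\frac12<|x|<r)}+\|v\|_{H^1(\frac12<|x|<r)}\lesssim\min(r,\epsilon^{-1})^{1/2}.
\end{equation}
Splitting $|x|\leq\epsilon^{-1}$ into dyadic annuli, we deduce that
\begin{equation}\label{logL}
\int_{|x|>1/2}\big(|u|^2+|\nabla u|^2+|v|^2+|\nabla v|^2\big)\frac{dx}{|x|}\lesssim L.
\end{equation}
Let $Z=\chi(|x|)Z_{jk}=\sum_lZ^l\partial_l$, where $\chi$ is a standard cutoff equal to $1$ on $[1,M]$ and supported in $[\frac12,2M]$. This vector field is divergence free, so $\langle Zu,v\rangle+\langle u,Zv\rangle=0$. Integrating by parts and summing over repeated indices, we get
\begin{align*}
\langle Zu,h\rangle+\langle g,Zv\rangle&=\langle Zu,\LL v\rangle+\langle\LL u,Zv\rangle\\
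&=\int(\partial_lZ^m+\partial_mZ^l)\,\partial_lu\,\partial_m\bar v-2i\int\partial_l(A^lZ^m-A^mZ^l)\,u\,\partial_m\bar v\\
&\quad+\int\big(\overline W\,\bar v\,Zu+Wu\,Z\bar v\big).
\end{align*}
The coefficient in the first integral is bounded, and it is supported where $|x|\sim1$ or $|x|\sim M$. The second region contributes $o(1)$ as $M\to\infty$, by \eqref{H1}. The coefficients in the other two integrals are $O(|x|^{-1})$. So the right side is $O(L)+o(1)$ by \eqref{logL}.

By \eqref{H1} and \eqref{lap}, $|\langle g,Zv\rangle|$ is bounded by $C\rho^{3/2}\|g\|_2$, and also by $C\rho^{1/2}\|Z_{jk}g\|_2$. Under either hypothesis on $g$ it is $O(\ell)$. Letting $M\to\infty$ proves \eqref{Zu}.

{\bf Step 2: the first bound.} Let $u_R=\chi(|x|/R)u$, with a cutoff equal to $1$ on $\Omega_R$ and supported in $\Omega_R^*$. Put $N=\min(R,\epsilon^{-1})^{1/2}$. We have
\[
(\Delta+1)u=(1-\sigma)u+2iA\cdot\nabla u+Wu-g.
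\]
Here $|1-\sigma|\lesssim\epsilon$, and $\|g\|_{L^2(\Omega_R^*)}\lesssim R^{-1/2}$ because $g$ vanishes on $\Omega_R^*$ unless $\rho\gtrsim R$. So \eqref{H1} and \eqref{Zu} give
\begin{equation}\label{quasi}
\|u_R\|_{H^1}\lesssim N,\qquad\|(\Delta+1)u_R\|_2\lesssim N^{-1},\qquad\|\nabla_{\Sph}u_R\|_2\lesssim\ell_1R^{1/2},
\end{equation}
where $\ell_1=\ell+L$. Lemma \ref{lem:ST} yields $\|u_R\|_{q_*}\lesssim1$. By H\"older's inequality and \eqref{exps}, $\|u_R\|_q\lesssim R^{\eta/2}$.

{\bf Step 3: the second bound.} Write $u_R=u'+u''$, where $u'$ is the projection onto the spherical harmonics with $-\Delta_{\Sph}\leq(R/8)^2$. Both parts are supported in $\Omega_R^*$ and satisfy \eqref{quasi}. We have $\|u''\|_2\lesssim\ell_1R^{-1/2}$ and $\|u''\|_{q_*}\lesssim1$. Therefore
\[
\|u''\|_q\lesssim\ell_1^\eta R^{-\eta/2}\leq\ell_1^sR^{-\gamma}.
\]

The $L^2(\Sph)$-valued function $U(r)=r^{\frac{n-1}2}u'(r\,\cdot)$ solves
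\[
\partial_r^2U+U+r^{-2}\Delta_{\Sph}U=F,\qquad\|F\|_{L^2(dr\,d\theta)}\lesssim N^{-1}+NR^{-2}\lesssim N^{-1}.
\]
By the frequency restriction, the energy
\[
\mathcal E=\|\partial_rU\|^2+\|U\|^2-r^{-2}\|\nabla_{\Sph}U\|^2
\]
is comparable to $\|\partial_rU\|^2+\|U\|^2$. It satisfies $|\partial_r\mathcal E|\lesssim\|F\|\mathcal E^{1/2}+\mathcal E/R$ and $\int\mathcal E\,dr\lesssim N^2\leq R$. Hence $\sup_r\|U(r)\|\lesssim1$.

The Gagliardo-Nirenberg inequality on $\Sph$ now gives $\|U(r)\|_{L^q}\lesssim\|U(r)\|_{H^1}^s$. Since $q<q_*$, we have $sq<2$. So H\"older's inequality in $r$ and \eqref{quasi} imply
\[
\|u'\|_q^q\lesssim R^{-sq}\int_{R/2}^{4R}\|U(r)\|_{H^1}^{sq}\,dr\lesssim R^{1-sq}\ell_1^{sq}.
\]
As $\frac1q-s=-\gamma$, the proof is complete.
\end{proof}

For $R=S=R_0$, \eqref{block} follows from \eqref{lap}. For $S=R_0<R$ it follows from Proposition \ref{prop:source} with $\ell\sim1$. For $R=R_0<S$ it follows from that case by transposition, since $\X^q\subset\X^{p'}$. From now on $R,S>R_0$, and $f$ is supported in $\Omega_S$ with $\|f\|_{\X^p}=1$.

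\subsection{The parametrix}
Put
\[
\kappa=S^{1/2},\qquad\langle x\rangle_\kappa=\kappa+|x|,\qquad w(x)=\kappa+|x|/\kappa.
\]
We smooth $A$ at the scale $w$. Let $A_1=\chi_0(x/\kappa)A$, where $\chi_0$ is smooth and radial, vanishes on $B_{1/2}$ and equals $1$ outside $B_1$. Take a dyadic partition of unity $(\psi_k)_{k\geq0}$, with $\psi_0$ supported in $B_{2S}$ and $\psi_k$ supported in $|x|\sim2^kS$ for $k\geq1$. Let $\varphi_k$ be a standard mollifier of radius $2^k\kappa/10$, and set $\tilde A=\sum_k\psi_k\,(A_1*\varphi_k)$. Since $|A_1|\lesssim\langle x\rangle_\kappa^{-1}$ and $|\nabla A_1|\lesssim\langle x\rangle_\kappa^{-2}$, we have
\begin{equation}\label{Atilde}
\begin{gathered}
|\tilde A|\lesssim\langle x\rangle_\kappa^{-1},\qquad|\partial^\alpha\tilde A|\lesssim\langle x\rangle_\kappa^{-2}w^{1-|\alpha|}\quad(|\alpha|\geq1),\\
|A-\tilde A|\lesssim w|x|^{-2}\quad(|x|\geq\kappa).
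\end{gathered}
\end{equation}

Let ${\bf B}=(\partial_j\tilde A_k-\partial_k\tilde A_j)_{jk}$ and $x_t=y+t(x-y)$. Define
\begin{gather*}
\phi(x,y)=\int_0^1\tilde A(x_t)\cdot(x-y)\,dt,\\
\G_1=\int_0^1t\,{\bf B}(x_t)(x-y)\,dt,\qquad\G_2=\int_0^1(1-t)\,{\bf B}(x_t)(x-y)\,dt.
\end{gather*}
Differentiating, and using the antisymmetry of ${\bf B}$, we find
\begin{equation}\label{gradphi}
\nabla_x\phi=\tilde A(x)+\G_1,\qquad\nabla_y\phi=-\tilde A(y)+\G_2,\qquad\G_j\cdot(x-y)=0.
\end{equation}

Let $k(x-y)$ be the kernel of $(-\Delta-\sigma)^{-1}$. It is radial, so $\G_1\cdot\nabla_xk(x-y)=0$. Hence, with $E=|\G_1|^2-i\operatorname{div}_x\G_1$,
\[
\big((i\nabla_x+\tilde A)^2-\sigma\big)(e^{i\phi}k)=e^{i\phi}\big((i\nabla_x-\G_1)^2-\sigma\big)k=\delta_y+Ee^{i\phi}k.
\]
Define
\[
u_0(x)=\int e^{i\phi(x,y)}k(x-y)f(y)\,dy,\qquad u_1(x)=\int E(x,y)e^{i\phi(x,y)}k(x-y)f(y)\,dy.
\]
Then $((i\nabla+\tilde A)^2-\sigma)u_0=f+u_1$. Since $k$ decays exponentially, $u_0$ and $u_1$ are in $L^2$, and so $u_0\in H^2(\R^n)$. With $\chi_\kappa=\chi_0(x/2\kappa)$ we have $\chi_\kappa u_0\in D(\LL)$ and $\chi_\kappa f=f$. Therefore
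\begin{equation}\label{param}
\RR_\sigma f=\chi_\kappa u_0-\RR_\sigma g,\qquad g=\chi_\kappa u_1+{\bf c}\cdot\nabla u_0+c_0u_0.
\end{equation}
Here ${\bf c}=2i\chi_\kappa(A-\tilde A)-2\nabla\chi_\kappa$, and $c_0$ collects the terms of order zero. By \eqref{expand} and \eqref{Atilde}, both are supported in $|x|\geq\kappa$, and
\begin{equation}\label{cbound}
|{\bf c}|\lesssim w|x|^{-2},\qquad|\nabla{\bf c}|+|c_0|\lesssim|x|^{-2}.
\end{equation}

We decompose the kernels according to the size of $d=|x-y|$. Put $\omega=(x-y)/d$. For dyadic $T\geq1$, set
\[
\Sigma_T=\{T/2\leq d\leq2T,\ S/2\leq|y|\leq4S\},\qquad Y=\min(T,S)^{1/2},\qquad X=T/Y.
\]
Let $M$ be a positive weight on $\Sigma_T$. We write $m=\OO_0(M)$ if
\[
|\partial_x^\alpha\partial_y^{\alpha'}m|\lesssim MX^{-|\alpha|}Y^{-|\alpha'|}\quad\text{on }\Sigma_T,
\]
and we write $m=\OO(M)$ if in addition $\omega\cdot\nabla_ym=\OO_0(MY^{-2})$. Only derivatives up to a fixed order, depending on $n$, will be needed. These classes respect products, and $\omega=\OO(1)$, $d=\OO(T)$. Moreover
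\begin{equation}\label{dx}
m=\OO(M)\quad\Longrightarrow\quad\nabla_xm=\OO(M/X),
\end{equation}
because the commutator of $\nabla_x$ with $\omega\cdot\nabla_y$ contributes $\OO_0(MT^{-1}Y^{-1})$ and $XY=T$.

For $T>S/16$, we measure the distance from the origin to the line through $x$ and $y$ by
\[
b=(\kappa^2+|y\wedge\omega|^2)^{1/2}.
\]
For $T\leq S/16$ we put $b=S$. In both cases $\kappa\leq b\leq5S$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:amp}
Let $\Gamma_T=1+\kappa^{-1}\log(2+T/S)$. On $\Sigma_T$ we have
\[
e^{i\phi}=\OO(\Gamma_T^C),\qquad E=\OO\Big(\frac{\kappa S}{b\,(S+T)^2}\log^2(2+T/S)\Big).
\]
If $T>S/16$, then also $y\wedge\omega=\OO(b)$.
\end{lemma}

For $m$ supported in $\Sigma_T$, let $K[m]$ be the operator with kernel $T^{-\frac{n-1}2}e^{id}m(x,y)$. If $m=\OO(M)$, then by \eqref{dx} and Lemma \ref{lem:amp},
\begin{equation}\label{rules}
\begin{aligned}
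\nabla K[m]&=K[m'],&m'&=\OO(M),\\
Z_{jk}K[m]&=K[m''],&m''&=\OO(bM)\quad(T>S/16).
\end{aligned}
\end{equation}
For the second formula we used $Z_{jk}d=(y\wedge\omega)_{jk}$, $x=\OO(T)$ and $T/X\lesssim\kappa$.

\begin{lemma}\label{lem:osc}
Let $m=\OO(1)$ be supported in $\Sigma_T$, and let $1\leq\rho\leq\infty$. Then
\begin{equation}\label{osc}
\|\one_{B_\rho}K[m]\|_{2\to2}\lesssim\min(\rho,T)^{1/2}Y,\qquad\|\one_{B_\rho}K[m]\|_{p_*\to2}\lesssim\min(\rho,T)^{1/2}.
\end{equation}
Moreover,
\begin{align}
\|K[m]\|_{p\to2}&\lesssim T^{1/2},\label{osc1}\\
\|K[m]\|_{p\to2}&\lesssim T^{1/2}(\ell/S)^\eta&&\text{if $T>S/16$ and $b\lesssim\ell$ on $\operatorname{supp}m$},\label{osc2}\\
\|\one_{B_\rho}K[m]\|_{p\to2}&\lesssim\rho^{1/2}(\rho/S)^\eta&&\text{if $T\sim S$ and $\rho\lesssim S$}.\label{osc3}
\end{align}
\end{lemma}

\begin{proof}
We first prove the $L^2$ bound, assuming only that $m=\OO_0(1)$. Write $x=(x_1,x')$ and $y=(y_1,y')$. After a finite partition in $\omega$ and a rotation, we may assume that $d_1=x_1-y_1\sim T$ and that $|x'-y'|/d_1$ is small on the support of $m$. There we have $d=d_1\Psi((x'-y')/d_1)$, where $\Psi$ is a smooth function on $\R^{n-1}$ with $\Psi''\geq\frac12I$, equal to $\sqrt{1+|\cdot|^2}$ near $0$ and to $1+\frac12|\cdot|^2$ outside a small ball.

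Fix $x_1,y_1$ and substitute $x'=Xu$, $y'=Yv$. The amplitude now has bounded derivatives. The mixed Hessian of the phase is $-(T/d_1)\Psi''((Xu-Yv)/d_1)$, and it satisfies the hypotheses of Lemma \ref{lem:AF} because $X,Y\leq T$. So the operator in the variables $x',y'$ has norm at most $CT^{-\frac{n-1}2}(XY)^{\frac{n-1}2}=C$ on $L^2(\R^{n-1})$. Schur's test on the set $|x_1|\leq\rho$, $|y_1|\leq4S$, $|x_1-y_1|\leq2T$ gives the first bound in \eqref{osc}.

Next, we have
\[
(\Delta_y+1)(e^{id}m)=e^{id}\Big(\Delta_ym-2i\omega\cdot\nabla_ym+\frac{i(n-1)}dm\Big),
\]
and the new amplitude is $\OO_0(Y^{-2})$. Thus, if $\|h\|_2=1$, the function $v=K[m]^*\one_{B_\rho}h$ satisfies
\[
Y^{-1}\|v\|_2+Y\|(\Delta+1)v\|_2\lesssim\min(\rho,T)^{1/2}.
\]
Lemma \ref{lem:ST} and duality give the second bound in \eqref{osc}.

Finally, the $L^1\to L^2$ norm is the supremum in $y$ of the $L^2_x$ norm of the kernel. In the three situations \eqref{osc1}--\eqref{osc3}, it is bounded respectively by constant multiples of
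\[
T^{1/2},\qquad T^{1/2}(\ell/S)^{\frac{n-1}2},\qquad\rho^{1/2}(\rho/S)^{\frac{n-1}2}.
\]
For the second one, note that the directions $\omega$ with $|y\wedge\omega|\lesssim\ell$ have measure $O((\ell/S)^{n-1})$. We conclude by interpolation with \eqref{osc}, since $\frac1p=\vartheta+\frac{1-\vartheta}{p_*}$ with $\vartheta=\frac{2\eta}{n-1}$.
\end{proof}

By the standard asymptotics of Hankel functions, $|k|+|\nabla k|\lesssim d^{1-n}$ for $d\leq1$. For $d\geq\frac12$ we have $k=d^{-\frac{n-1}2}e^{id}e^{-\epsilon d}k_0(d)$ with $|k_0^{(j)}(d)|\lesssim d^{-j}$, uniformly in $\epsilon$.

Choose $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}r)=1$. Inserting the factors $\beta(d/T)$, and a cutoff in $|y|/S$ equal to $1$ on $\Omega_S$, we obtain
\begin{equation}\label{decomp}
u_0=u_0^{\rm loc}+\sum_{T\geq1}K[m_T]f,\qquad u_1=u_1^{\rm loc}+\sum_{T\geq1}K[Em_T]f,
\end{equation}
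with $m_T=\OO(\Gamma_T^Ce^{-\epsilon T/4})$. Since $\log(2+T)\lesssim L+\log(2+\epsilon T)$,
\begin{equation}\label{GammaT}
\Gamma_T^Ce^{-\epsilon T/4}\lessapprox e^{-\epsilon T/8}.
\end{equation}
The local terms come from $d\leq1$, where $|\nabla_x\phi|\lesssim1$ and $|E|\lesssim S^{-2}$ by \eqref{Atilde}. They are supported in $S/2\leq|x|\leq4S$, and Young's inequality gives
\begin{equation}\label{loc}
\|u_0^{\rm loc}\|_{H^1}\lesssim1,\qquad\|u_1^{\rm loc}\|_2\lesssim S^{-2}.
\end{equation}

\subsection{The estimation of the main term}
Let $m=\OO(1)$. We interpolate \eqref{osc} with the trivial bound $\|K[m]\|_{1\to\infty}\lesssim T^{-\frac{n-1}2}$. For $(\frac1{\tilde p},\frac1{\tilde q})$ in the interior of the triangle with vertices $(\frac12,\frac12)$, $(\frac1{p_*},\frac12)$ and $(1,0)$, this gives
\begin{equation}\label{tri}
\|\one_{\Omega_R}K[m]\|_{\tilde p\to\tilde q}\lesssim T^{1-\frac{n+1}2(\frac1{\tilde p}-\frac1{\tilde q})}\Big(\frac{\min(R,S,T)}T\Big)^c,\qquad c=c(\tilde p,\tilde q)>0.
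\end{equation}
Our point $(\frac1p,\frac1q)$ lies in this interior, because $\frac{2n}{n-1}<q<q_*$.

If $R\geq16S$ or $R\leq S/16$, then only boundedly many terms of \eqref{decomp}, with $T\sim\max(R,S)$, contribute on $\Omega_R$. We apply \eqref{tri} to each of them. Otherwise only the local term and the terms with $T\lesssim S$ contribute. We bound the former by \eqref{loc}, and we sum the latter by \eqref{tri} and Lemma \ref{lem:sum}. In all cases, by \eqref{emb},
\begin{equation}\label{mainterm}
\|\one_{\Omega_R}u_0\|_{\X^q}\lessapprox\min(R/S,S/R)^c.
\end{equation}

\subsection{The estimation of the error term}
We shall write the function $g$ in \eqref{param} as a sum of sources $g_\iota$, of sizes $\Phi_\iota$ and angular frequencies $\ell_\iota\gtrsim\kappa$, such that
\begin{equation}\label{goal}
\sum_\iota\Phi_\iota(\ell_\iota/\kappa)^s\lessapprox\kappa^{-\eta}.
\end{equation}
This is sufficient. Indeed $\ell_\iota+L\lessapprox\ell_\iota$, so Proposition \ref{prop:source} and \eqref{exps} give
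\[
\|\RR_\sigma g\|_{L^q(\Omega_R)}\lessapprox\kappa^{-\eta}\min(R^{\eta/2},\kappa^sR^{-\gamma})=\min\big((R/S)^{\eta/2},(S/R)^\gamma\big).
\]
Together with \eqref{param} and \eqref{mainterm}, this proves \eqref{block}.

We split $\chi_\kappa u_1$ by \eqref{decomp}, and we split ${\bf c}\cdot\nabla u_0+c_0u_0$ by the cutoffs $\beta(|x|/\rho)$ with dyadic $\rho\gtrsim\kappa$. All radial cutoffs commute with $Z_{jk}$. There are four kinds of terms. We use \eqref{GammaT} and $s+\eta<1$ throughout.

{\bf Case 1: the part of $\chi_\kappa u_1$ with $T\leq S/16$, including the local term.} Here $E=\OO(S^{-3/2})$. By \eqref{osc1} and \eqref{loc}, this part has $L^2$ norm $\lessapprox S^{-1}$, and it is supported in $B_{5S}$. So it is a source with $\Phi\lessapprox\kappa^{-1}$ and $\ell=S$. It contributes $\kappa^{s-1}\leq\kappa^{-\eta}$ to \eqref{goal}.

{\bf Case 2: the part of $\chi_\kappa u_1$ with $T>S/16$.} Insert the cutoffs $\beta(b/\ell)$, with $\ell$ dyadic and $\kappa\lesssim\ell\lesssim S$. They are $\OO(1)$ by Lemma \ref{lem:amp}. The term $\chi_\kappa K[\beta(b/\ell)Em_T]f$ is supported in $B_{CT}$. By Lemma \ref{lem:amp}, \eqref{osc2} and \eqref{rules}, it is a source of angular frequency $\ell$ and size
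\[
\Phi\lessapprox\frac\kappa\ell\Big(\frac\ell S\Big)^\eta\,\frac ST\log^2(2+T/S).
\]
The sum over $T$ converges, and
\begin{equation}\label{ellsum}
\sum_{\ell\gtrsim\kappa}\frac\kappa\ell\Big(\frac\ell S\Big)^\eta\Big(\frac\ell\kappa\Big)^s=\kappa^{-\eta}\sum_{\ell\gtrsim\kappa}\Big(\frac\ell\kappa\Big)^{s+\eta-1}\lesssim\kappa^{-\eta}.
\end{equation}

{\bf Case 3: the part of ${\bf c}\cdot\nabla u_0+c_0u_0$ with $\rho\leq16S$.} We have
\[
\|u_0\|_{H^1(|x|\sim\rho)}\lessapprox\rho^{1/2}(\rho/S)^\eta.
\]
For $\rho\leq S/16$ this follows from \eqref{rules} and \eqref{osc3}, since only $T\sim S$ contributes. For $\rho\sim S$ it follows from \eqref{rules}, \eqref{osc1} and \eqref{loc}. By \eqref{cbound}, $|{\bf c}|+|c_0|\lesssim\kappa\rho^{-2}$. So we get a source with $\ell=\rho$ and $\Phi\lessapprox(\kappa/\rho)(\rho/S)^\eta$, and \eqref{ellsum} applies again.

{\bf Case 4: the part of ${\bf c}\cdot\nabla u_0+c_0u_0$ with $\rho>16S$.} Only $T\sim\rho$ contributes. By \eqref{rules} and \eqref{osc1},
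\[
\|u_0\|_{H^1(|x|\sim\rho)}+S^{-1}\|Z_{jk}\nabla u_0\|_{L^2(|x|\sim\rho)}\lessapprox\rho^{1/2}e^{-c\epsilon\rho}.
\]
Hence $\beta(|x|/\rho)c_0u_0$ is a source with $\Phi\lessapprox\rho^{-1}$ and $\ell=\rho$. These terms contribute $\kappa^{s-2}$ in total.

By \eqref{cbound}, $|{\bf c}|\lesssim(\kappa\rho)^{-1}$ and $|Z_{jk}{\bf c}|\lesssim\rho^{-1}$. Hence $\beta(|x|/\rho){\bf c}\cdot\nabla u_0$ is a source with $\Phi\lessapprox\kappa^{-1}e^{-c\epsilon\rho}$ and $\ell=S$. Summing over $\rho$, these terms contribute
\[
L\kappa^{s-1}=\kappa^{-\eta}\cdot L\kappa^{s+\eta-1}\lessapprox\kappa^{-\eta}.
\]

This proves \eqref{goal}, and with it Theorem \ref{thm:key}. \qed

\section{Appendix}

\begin{proof}[{\bf The proof of Lemma \ref{lem:amp}}]
We begin with the size of the integrals defining $\G_1$ and $\G_2$. We claim that on $\Sigma_T$
\begin{equation}\label{M12}
\int_0^1\frac{t\,d}{\langle x_t\rangle_\kappa^2}\,dt\lesssim M_1,\qquad\int_0^1\frac d{\langle x_t\rangle_\kappa^2}\,dt\lesssim M_2,
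\end{equation}
where
\[
M_1=M_2=\frac T{S^2}\quad(T\leq S/16),\qquad M_1=\frac S{Tb}+\frac{\log(2+T/S)}T,\quad M_2=\frac1b\quad(T>S/16).
\]
In the first case $|x_t|\sim S$, and the claim is clear. In the second case we substitute $\tau=td$ and use
\[
\langle y+\tau\omega\rangle_\kappa^2\geq b^2+(\tau+y\cdot\omega)^2,\qquad|y\cdot\omega|\leq4S.
\]
This gives the second bound at once, and the first one after splitting the integral at $\tau=8S$.

Next, we have
\begin{equation}\label{scales}
\frac t{w(x_t)}\lesssim\frac1X,\qquad\frac1{w(x_t)}\leq\frac1Y,\qquad0\leq t\leq1.
\end{equation}
Indeed $w\geq\kappa\geq Y$, and $X=Y$ when $T\leq S$. When $T>S$ we have $X=T/\kappa$ and $td\leq|x_t|+4S\leq4\kappa w(x_t)$.

By \eqref{Atilde}, an $x$-derivative falling on ${\bf B}(x_t)$ costs a factor $t/w(x_t)$, and a $y$-derivative costs at most $1/w(x_t)$. A derivative falling on $x-y$ costs $1/T$. So \eqref{M12} and \eqref{scales} give
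\[
\G_1=\OO_0(M_1),\qquad\G_2=\OO_0(M_2).
\]
Write $\G_1=\int_0^d(1-\tau/d)\,{\bf B}(x-\tau\omega)\omega\,d\tau$ and differentiate in $d$, with $x$ and $\omega$ fixed. We obtain $\omega\cdot\nabla_y\G_1=-\G_2/d$. Since $M_2/T\lesssim M_1Y^{-2}$ in both cases, it follows that $\G_1=\OO(M_1)$. By \eqref{dx},
\[
E=\OO(M_1^2+M_1/X).
\]
For $T\leq S/16$ this is $\OO(S^{-3/2})$. For $T>S/16$ we have $X\sim T/\kappa$, $M_1\lesssim\frac S{Tb}\log(2+T/S)$ and $S/b\leq\kappa$. In both cases we get the stated bound for $E$.

We turn to the phase. By \eqref{Atilde} and \eqref{scales}, $\tilde A(x)=\OO_0(1/X)$ and $\tilde A(y)=\OO_0(1/S)$. Since $b\geq\kappa$, we also have $M_1\lesssim\Gamma_T/X$ and $M_2\lesssim1/Y$. Thus \eqref{gradphi} gives
\[
\nabla_x\phi=\OO_0(\Gamma_T/X),\qquad\nabla_y\phi=\OO_0(1/Y),\qquad\omega\cdot\nabla_y\phi=-\omega\cdot\tilde A(y)=\OO_0(Y^{-2}).
\]
As $\phi$ is real and only finitely many derivatives are involved, the chain rule yields $e^{i\phi}=\OO(\Gamma_T^C)$.

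Finally, let $T>S/16$. We have $|y\wedge\omega|\leq b$ and $\omega\cdot\nabla_y(y\wedge\omega)=0$. If $j=|\alpha|+|\alpha'|\geq1$, then
\[
|\partial_x^\alpha\partial_y^{\alpha'}(y\wedge\omega)|\lesssim ST^{-j}+|\alpha'|T^{1-j}\lesssim\kappa X^{-|\alpha|}Y^{-|\alpha'|},
\]
because $T=XY$ and $X\geq Y\sim\kappa$. Hence $y\wedge\omega=\OO(b)$.
\end{proof}

\end{document}
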